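\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newenvironment{proof}{\par\noindent{\bf Proof\ }}{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\em Step #1.\/}\ }

\begin{document}
\title{Symmetry criteria and asymmetric periodic solutions\\
for semilinear equations with fractional Laplacian\\[1em]
Crit\`eres de sym\'etrie et solutions p\'eriodiques asym\'etriques
d'\'equations semi-lin\'eaires avec laplacien fractionnel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A periodic solution of $u''+F(u)=0$ is, up to translation, even and monotone on half of its minimal period. It has been an open problem whether this remains true for fractional powers of the Laplacian. By the method of moving planes we show that it does for solutions with one crest per period, and hence for solutions of Morse index one.

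In general the answer is negative, for every order $\alpha\in(0,2)$. If $F(u)=u+u^p$ and $p$ is large, high and low crests can follow one another in any prescribed order. In particular there are periodic solutions with no axis of symmetry, and for odd $p$ two crests per period suffice.
\begin{center}\bf R\'esum\'e\end{center}
Par la m\'ethode des hyperplans mobiles, nous montrons qu'une solution p\'eriodique d'une \'equation semi-lin\'eaire fractionnaire sur la droite est sym\'etrique si elle n'a qu'une cr\^ete par p\'eriode, ou si son indice de Morse vaut un.

Ceci est faux en g\'en\'eral, pour tout ordre $\alpha\in(0,2)$. Si $F(u)=u+u^p$ avec $p$ grand, cr\^etes hautes et basses peuvent se succ\'eder dans un ordre arbitraire, et il existe des solutions p\'eriodiques sans axe de sym\'etrie.
\end{abstract}

\section{Introduction}

Our subject is the autonomous equation
\begin{equation}\label{eq}
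\Delta_\alpha u(x)+F(u(x))=0,\qquad x\in\RR,
\end{equation}
in which $\Delta_\alpha=-(-d^2/dx^2)^{\alpha/2}$, $0<\alpha<2$, and $F$ is locally Lipschitz. It describes steady states of reaction-diffusion equations driven by a stable process, and travelling waves of dispersive equations of Benjamin--Ono type. By a solution we mean a bounded continuous function which satisfies (\ref{eq}) when tested against Schwartz functions.

For $\alpha=2$, uniqueness in the initial value problem makes every solution symmetric about each of its critical points. A non-constant solution with minimal period $T$ therefore has the following property:
\begin{equation}\label{S}
\mbox{after a translation, $u$ is even and decreasing on $(0,T/2)$.}
\end{equation}
This argument is not available for $\alpha<2$. Property (\ref{S}) is nevertheless known

- for $\alpha=1$ and $F(u)=u+u^2$ or $F(u)=\sin u$, where Amick and Toland \cite{AT} and Toland \cite{To} found all bounded solutions explicitly;

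- for all $\alpha$ and general $F$, provided that $u$ minimizes the periodic energy under an integral constraint (Cabr\'e, Csat\'o and Mas \cite{CCM}).

\noindent The picture familiar from $\alpha=2$ has also been confirmed recently for a related one-dimensional equation, which governs singular solutions of the fractional Yamabe problem \cite{ADORW,JLX}.

Whether {\em all\/} periodic solutions of (\ref{eq}) satisfy (\ref{S}) is stated as an open problem by Cabr\'e in \cite[Section 5]{Ca}. We answer this question as follows.

(i) For every $F$, property (\ref{S}) holds if $u$ has only one crest per period. For $F\in C^1$ this covers all solutions of Morse index one (Propositions \ref{onecrest} and \ref{morse}).

(ii) For every $\alpha\in(0,2)$ and every sufficiently large integer $p$, the equation
\begin{equation}\label{power}
\Delta_\alpha u+u+u^p=0
\end{equation}
has periodic solutions with crests of different heights and with no axis of symmetry. For odd $p$ there is such a solution with two crests per period, so the number of crests in (i) is optimal. In fact every sequence of high and low crests is realized by a bounded solution (Theorem \ref{main} and Corollary \ref{cor}).

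The main result is (ii). Observe that (\ref{power}) with $\alpha=1$ and $p=2$ is the equation of \cite{AT}. Chaotic solutions of fractional equations were constructed earlier in \cite{DPV}, but there they are produced by a coefficient which oscillates in $x$.

Our starting point is the method of moving planes for $\Delta_\alpha$, due to Birkner, L\'opez-Mimbela and Wakolbinger \cite{BLW}. It rests on a minimum principle and a Hopf lemma for antisymmetric functions, which allow an inequality between a function and its mirror image to be carried along a continuous family. In Section \ref{sec2} the family consists of the reflections of the circle, and we obtain (i). Arguments of this kind are known for periodic water waves \cite{CE} and for nonlocal dispersive models \cite{BP}. In Section \ref{sec3} the family is a branch of solutions of a Gelfand-type equation which describes a single crest of (\ref{power}). Here the method gives monotonicity, then an a priori bound, and finally two different crest profiles for the same value of the parameter.

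In Section \ref{sec4} we join such crests in arbitrary order, in the spirit of the anti-integrable limit \cite{AA}. For this we write (\ref{power}) as a harmonic oscillator coupled to an integral equation with a positive kernel. A conservation law keeps the errors from accumulating along the line.

We use the following standard regularity property throughout (see \cite{Si}). If $v$ and $\Delta_\alpha v$ are bounded and $\Delta_\alpha v\in C^\theta(\RR)$, $\theta\ge0$, then $v\in C^{\theta'}(\RR)$ for all $\theta'<\theta+\alpha$, with the corresponding estimate. Thus solutions of (\ref{eq}) are $C^1$, and all their derivatives are bounded if $F$ is smooth.

\section{Two symmetry criteria}\label{sec2}

Let $(P_\tau)$ be the heat semigroup on $\RR$. If $\kappa>0$ and $f$ is bounded and continuous, the unique bounded solution of $\kappa v-\Delta_\alpha v=f$ is given by the subordination formula
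\begin{equation}\label{subord}
v=\int_0^\infty P_\tau f\;m_\kappa(d\tau).
\end{equation}
Here $m_\kappa$, the $\kappa$-potential measure of the $\alpha/2$-stable subordinator, is a positive measure on $(0,\infty)$ of mass $1/\kappa$. This yields the version of the antisymmetric Hopf lemma of \cite{BLW} which we need.

\begin{lemma}\label{hopf}
Let $\Sigma=(0,L)$, $0<L\le\infty$, and $\phi(x)=bx+v(x)$, where $v$ is odd, bounded and continuous. If $L<\infty$, assume that $b=0$ and that $v$ has period $2L$. Suppose that $\Delta_\alpha v+f=0$ with $f$ bounded and continuous, and that
$$\phi\ge0,\qquad |f|\le C\phi\qquad\mbox{on }\Sigma .$$
Then either $\phi\equiv0$, or $\phi>0$ on $\Sigma$ and $\liminf\phi(x)/{\rm dist}(x,\partial\Sigma)>0$ as $x\in\Sigma$ tends to a finite endpoint of $\Sigma$.
\end{lemma}

\begin{proof}
Assume $\phi\not\equiv0$ and take $\kappa>C$. The function $g=\kappa\phi+f$ is odd about each finite endpoint of $\Sigma$, and on $\Sigma$ it is non-negative and not identically zero. Since $P_\tau$ fixes linear functions, (\ref{subord}) gives $\phi=\int P_\tau g\,m_\kappa(d\tau)$. On $\Sigma$, the function $P_\tau g$ is the heat flow of $g$ with zero boundary values. For each $\tau>0$ it is therefore positive, with positive inward derivative at the finite endpoints. Fatou's lemma finishes the proof.
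\end{proof}

A non-constant function $u$ of period $T$ is said to have {\em one crest per period\/} if there are $x_0<x_1<x_0+T$ such that $u$ is non-decreasing on $[x_0,x_1]$ and non-increasing on $[x_1,x_0+T]$.

\begin{proposition}\label{onecrest}
Let $u$ be a solution of (\ref{eq}) with period $T$ and one crest per period. Then, after a translation, $u$ is even and $u'<0$ on $(0,T/2)$.
\end{proposition}

\begin{proof}
Put $w_\lambda(x)=u(\lambda+x)-u(\lambda-x)$ and
$$\Lambda=\{\lambda\in\RR:\ w_\lambda\ge0\mbox{ on }(0,T/2),\ w_\lambda\not\equiv0\}.$$
We claim that $\lambda_0=(x_0+x_1)/2$ belongs to $\Lambda$. For $\min u\le t<\max u$, the set $\{u>t\}\cap[x_0,x_0+T]$ is an open interval containing $x_1$. Its midpoint thus lies in $[\lambda_0,\lambda_0+T/2]$. If $0<x<T/2$, then on the circle $\RR/T\ZZ$ the point $\lambda_0+x$ is at least as close to this midpoint as $\lambda_0-x$. Hence $u(\lambda_0-x)>t$ implies $u(\lambda_0+x)>t$. As $w_{\lambda_0}((x_1-x_0)/2)=\max u-\min u>0$, the claim follows.

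For $\lambda\in\Lambda$, Lemma \ref{hopf} applies to $w_\lambda$, because $F$ is locally Lipschitz. It gives
$$w_\lambda>0\mbox{ on }(0,T/2),\qquad 2u'(\lambda)=w_\lambda'(0)>0,\qquad w_\lambda'(T/2)<0 .$$
All $w_\lambda$ vanish at $0$ and $T/2$, and they depend continuously on $\lambda$ in $C^1$. So $\Lambda$ is open. Moreover $\lambda_0\pm T/2\notin\Lambda$, since $w_{\lambda\pm T/2}(x)=-w_\lambda(T/2-x)$.

The component $(\lambda_-,\lambda_+)$ of $\Lambda$ containing $\lambda_0$ is thus bounded, and $w_{\lambda_\pm}\equiv0$ by continuity. Hence $u$ is symmetric about $\lambda_-$ and $\lambda_+$, with $u'>0$ in between. Having one crest per period, it must satisfy $\lambda_+-\lambda_-=T/2$.
\end{proof}

For $F\in C^1$, the {\em Morse index\/} of a solution of period $T$ is the number of negative eigenvalues of the form
$$Q(\varphi)=\int_0^T\left(|(-\Delta)^{\alpha/4}\varphi|^2-F'(u)\varphi^2\right)dx,\qquad\varphi\in H^{\alpha/2}(\RR/T\ZZ).$$

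\begin{proposition}\label{morse}
Let $F\in C^1$. A non-constant solution of (\ref{eq}) with period $T$ and Morse index at most one satisfies the conclusion of Proposition \ref{onecrest}.
\end{proposition}

\begin{proof}
We count nodal domains as in \cite{FL,HJ}. By \cite{CS}, $Q(\varphi)$ is the minimum of
$$\widetilde Q(W)=C_\alpha\int_0^T\!\!\int_0^\infty y^{1-\alpha}|\nabla W|^2\,dy\,dx-\int_0^TF'(u)W(x,0)^2\,dx$$
over all $W$ on the half-cylinder $(\RR/T\ZZ)\times[0,\infty)$ with trace $\varphi$. The minimizer is unique, it is real analytic for $y>0$, and it is continuous up to the boundary if $\varphi$ is continuous. Let $W$ be the minimizer for $\varphi=u'$. Since $u'$ solves the linearized equation, $W$ is in the kernel of $\widetilde Q$.

If $u$ does not have one crest per period, then $u'$ takes the signs $+,-,+,-$ at four points in cyclic order. A path in the half-cylinder from the first point to the third meets every path from the second to the fourth. So $\{W\ne0\}$ has at least three components $D_1,D_2,D_3$. Testing with $W_i=W1_{D_i}$ shows that $\widetilde Q$ vanishes on the span of $W_1$ and $W_2$.

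This span contains some $Z\not\equiv0$ whose trace is orthogonal to the negative eigenspace of $Q$. Then $0\le Q(Z(\cdot,0))\le\widetilde Q(Z)=0$. Hence $Z$ is the minimizer for its trace and is analytic for $y>0$. But $Z$ vanishes on $D_3$, a contradiction.
\end{proof}

The hypothesis holds whenever $Q\ge0$ on a hyperplane. Thus the proposition applies to local minimizers under one regular constraint, as well as to global ones.

\section{A family of crest profiles}\label{sec3}

We turn to equation (\ref{power}) and begin by inverting its linear part. Put $c=2/\alpha$ and
$$G(x)=\int_0^\infty e^{-\mu|x|}\nu(\mu)\,d\mu,\qquad
\nu(\mu)=\frac{\sin(\pi\alpha/2)}{\pi\left(\mu^\alpha+\mu^{-\alpha}-2\cos(\pi\alpha/2)\right)} .$$
The kernel $G$ is even, positive and integrable, and it is convex and decreasing on $(0,\infty)$. At infinity $G=O(|x|^{-1-\alpha})$ and $G'=O(|x|^{-2-\alpha})$. As $x\to0$, $G(x)$ is asymptotic to a positive multiple of $|x|^{\alpha-1}$, $\log(1/|x|)$ or $1$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Consequently, for $y\neq0$ and $a\to0+$,
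\begin{equation}\label{ka}
k_a(y):=\frac{G(ay)}{G(a)}\ \longrightarrow\ k(y):=
\begin{cases}|y|^{\alpha-1},&\alpha<1,\\ 1,&\alpha\ge1,\end{cases}
\end{equation}
and there is $\theta\in(0,1)$ such that
\begin{equation}\label{kabound}
k_a(y)\le C(1+|y|^{-\theta}),\qquad 0<a\le1/2 .
\end{equation}
For $i\in\ZZ\setminus\{0\}$ we set $\gamma_i=G(\pi i)/G(0+)$, and $\gamma=\sum_{i\ne0}\gamma_i$. These numbers vanish if $\alpha\le1$. The decomposition behind part a) of the next lemma is known from the spectral theory of L\'evy processes, see \cite{Kw}.

\begin{lemma}\label{kernel}
a) Let $\rho$ be bounded and continuous, and let $\psi$ be a bounded solution of $\psi''+\psi+c\rho=0$. Then $u=\psi+G*\rho$ solves $\Delta_\alpha u+u+\rho=0$.

b) $\gamma<1/2$.
\end{lemma}

\begin{proof}
a) The function $H(z)=(z^{\alpha/2}-1)^{-1}-c(z-1)^{-1}$ is holomorphic and bounded off $(-\infty,0]$, and it is $O(|z|^{-\alpha/2})$ at infinity. On the cut, ${\rm Im}\,H(-\mu^2+i0)=-\pi\nu(\mu)$. Cauchy's formula gives
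$$\frac1{|\xi|^\alpha-1}-\frac c{\xi^2-1}=\int_0^\infty\frac{2\mu\,\nu(\mu)}{\mu^2+\xi^2}\,d\mu=\int e^{-i\xi x}G(x)\,dx .$$
For a Schwartz function $\varphi$ let $\varphi_1=-\Delta_\alpha\varphi-\varphi$ and $\varphi_2=(\varphi-G*\varphi_1)/c$. Both are integrable together with all their derivatives, and the last display shows that $-\varphi_2''-\varphi_2=\varphi_1$. Therefore
$$\int u\varphi_1=c\int\rho\varphi_2+\int\rho\,(\varphi-c\varphi_2)=\int\rho\varphi .$$

b) For $1<\alpha<2$ we have $\mu^{-1}\le\mu^\alpha+\mu^{-\alpha}-2\cos(\pi\alpha/2)\le(\mu+\mu^{-1})^2$. Hence
$$\gamma\le\int_0^\infty\frac{2\mu\,d\mu}{e^{\pi\mu}-1}\ \bigg/\int_0^\infty\frac{\mu^2\,d\mu}{(1+\mu^2)^2}=\frac{1/3}{\pi/4}<\frac12 .$$
\end{proof}

We shall see in Section \ref{sec4} that, for large $p$, the term $u^p$ is concentrated near the extrema of $u$, and that after rescaling it is governed there by the equation
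\begin{equation}\label{gelfand}
n=\lambda\Phi(n),\qquad \Phi(n)(y):=\exp\left(k*n(y)-y^2/2\right),\qquad\lambda\in\RR .
\end{equation}
Let $X$ be the Banach space of continuous $n:\RR\to\RR$ with $\|n\|=\sup e^{|y|}|n(y)|<\infty$. Convolution with $k$ takes bounded subsets of $X$ to uniformly bounded, equicontinuous sets of functions. So $\Phi:X\to X$ is smooth and compact. The linearization of (\ref{gelfand}) at a solution is $I-K_n$, where $K_n\zeta=n\cdot(k*\zeta)$ is compact. We call the solution {\em non-degenerate\/} if $I-K_n$ is invertible.

\begin{proposition}\label{profiles}
There are an interval $J=[\beta_0-b,\beta_0+b]$, $b>0$, and continuous maps $N^{-1},N^0,N^1:J\to X$ with the following properties.

a) $N^0(\beta)$ and $N^1(\beta)$ are non-degenerate solutions of (\ref{gelfand}) with $\lambda=e^\beta$, and $N^{-1}(\beta)$ is a non-degenerate solution with $\lambda=-e^\beta$.

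b) $V=\log|N^i(\beta)|$ is smooth and even, $V'(y)\le-\kappa y$ for $y\ge0$, and $|V'''|\le C$. The constants $\kappa,C>0$ do not depend on $i$ and $\beta$.

c) $\max_{\beta\in J}N^0(\beta)(0)<\min_{\beta\in J}N^1(\beta)(0)$.

d) $\gamma\int|N^i(\beta)|\,dy<b$ for all $i$ and $\beta$.
\end{proposition}

\begin{proof}
Let first $\alpha\ge1$, so that $k=1$. The solutions for $\lambda=\pm e^\beta$ are $n=m(2\pi)^{-1/2}e^{-y^2/2}$, where $m$ has the sign of $\lambda$ and
$$m-\log|m|=-\beta-\log\sqrt{2\pi}.$$
They are non-degenerate unless $m=1$. Choose $J$ so that the right-hand side ranges over $[2,M-\log M]$. Then there is exactly one root in each of $(-1,0)$, $(0,1)$ and $(1,M]$, which gives a)--c). Since $2b=M-\log M-2$ and $\gamma<1/2$, d) holds when $M$ is large.

Now let $\alpha<1$. Then d) is trivial. The kernel $k$ is a multiple of the Riesz kernel, so it is positive definite and $\Delta_\alpha(k*n)=-c_\alpha n$ with $c_\alpha>0$.

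\step{1} Consider a continuous path of even solutions $(\lambda,n)$ of (\ref{gelfand}) which starts at $(0,0)$. Put $w=k*n$ and $\phi(y)=y-w'(y)$, so that $n'=-\phi n$. We claim that along the path
\begin{equation}\label{mono}
\inf_{y>0}\phi(y)/y>0 .
\end{equation}
Since $\Delta_\alpha w=-c_\alpha\lambda e^{w-y^2/2}$, each derivative of $w$ is bounded in terms of $|\lambda|$ and $\|w\|_\infty$. By interpolation $w''$ varies continuously in the supremum norm. The infimum in (\ref{mono}) thus varies continuously as well, and initially it equals $1$.

If it vanished at some point of the path, we would have $\phi\ge0$ on $(0,\infty)$ there. But $\Delta_\alpha(-w')+c_\alpha n\phi=0$, so Lemma \ref{hopf} gives $\phi>0$ on $(0,\infty)$ and $\phi'(0)>0$. As $\phi(y)/y\to1$ at infinity, the infimum is positive after all. This proves (\ref{mono}).

\step{2} Let $(\lambda_-,\lambda_*)\ni0$ be the maximal interval carrying a continuous branch $n_\lambda$ of non-degenerate solutions with $n_0=0$. By local uniqueness the $n_\lambda$ are even. At a finite endpoint the branch cannot accumulate at a non-degenerate solution, for the implicit function theorem would then extend it.

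Solutions with $\lambda<0$ satisfy $|n|\le|\lambda|e^{-y^2/2}$. They are all non-degenerate, because $\zeta=K_n\zeta$ implies $0\le\int\zeta\,(k*\zeta)=\int n\,(k*\zeta)^2$, and so $\zeta=0$. By compactness, $\lambda_-=-\infty$.

For a solution with $\lambda>0$ consider $S_nf=\sqrt n\;k*(\sqrt nf)$ on $L^2(\RR)$. This operator is compact and self-adjoint and has a positive kernel. Its norm $r(n)$ is thus a simple eigenvalue with a positive eigenfunction. The map $f\mapsto\sqrt nf$ identifies the eigenspaces of $S_n$ and $K_n$ for non-zero eigenvalues. (For an eigenfunction $f$, finitely many applications of Young's inequality show that $k*(\sqrt nf)$ is bounded.) Now $r(n_\lambda)$ is continuous on $(0,\lambda_*)$, tends to $0$ as $\lambda\to0$, and never equals $1$. Hence $r(n_\lambda)<1$.

Let $n=n_\lambda$ with $0<\lambda<\lambda_*$, let $f$ be bounded with compact support, and put $\varphi=k*f$. The Cauchy--Schwarz inequality for the kernel $k$ gives
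$$\Big(\int n\varphi^2\Big)^2\le\int n\varphi\,\big(k*(n\varphi)\big)\int f\,(k*f)\le\int n\varphi^2\int f\,(k*f),$$
that is,
\begin{equation}\label{stable}
\int n\,(k*f)^2\le\int f\,(k*f).
\end{equation}

\step{3} We show that $\lambda_*<\infty$ and that $n=n_\lambda$ is bounded in $X$ for $0<\lambda<\lambda_*$. As in \cite{Ro}, the point is a comparison with the best constant in Hardy's inequality.

By Step 1, $n$ is symmetric decreasing. Hence so are $w=k*n$ and $n(y)e^{y^2/2}=\lambda e^{w(y)}$. It therefore suffices to bound $\lambda$ and $n(0)$. Taking $f=1_{[-1,1]}$ in (\ref{stable}) we get $\int_{-1}^1n\le C$. It follows that $\lambda\le C$, and that $n(1/M)\le CM$ for every $M>1$. Consequently
\begin{equation}\label{outer}
\int_{|y|>1/M}kn\le C(M).
\end{equation}
Put
$$B=\int_\RR|1-t|^{\alpha-1}|t|^{-(1+\alpha)/2}\,dt,$$
and let $B_M$ be the same integral over $1/M<|t|<M$. The intervals $(0,1)$ and $(1,\infty)$ contribute equally to $B$, each more than $1/\alpha$. So $B>2/\alpha$, and we can fix $M$ with $2B/B_M^2<\alpha$.

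Write $n(0)=\ell^{-\alpha}$ and suppose that $\ell<M^{-2}$. For $f(y)=|y|^{-(1+\alpha)/2}1_{\{\ell<|y|<1\}}$, scaling shows that $k*f\le B\sqrt k$ everywhere, and that $k*f\ge B_M\sqrt k$ on $M\ell<|y|<1/M$. Now (\ref{stable}) yields
$$\int_{M\ell<|y|<1/M}kn\le\frac{2B}{B_M^2}\log\frac1\ell .$$
The integral of $kn$ over $|y|<M\ell$ is at most $2M^\alpha/\alpha$. Together with (\ref{outer}) this gives
$$\alpha\log\frac1\ell=\log n(0)=\log\lambda+\int kn\le C+\frac{2B}{B_M^2}\log\frac1\ell .$$
Thus $\ell$ is bounded away from $0$, as required.

\step{4} Along a sequence $\lambda\uparrow\lambda_*$ the $n_\lambda$ converge to an even solution $n_*$. It is degenerate and $r(n_*)\le1$, so $r(n_*)=1$. The kernel of $I-K_{n_*}$ is therefore spanned by an even function $\zeta>0$, and the range is the annihilator of $\varphi=k*\zeta>0$. In particular the range does not contain $\Phi(n_*)$.

We are now at a turning point in the sense of \cite{CR}. The full derivative of $(\lambda,n)\mapsto n-\lambda\Phi(n)$ is onto, with kernel spanned by $(0,\zeta)$. Hence the solutions near $(\lambda_*,n_*)$ form a smooth curve $(\lambda(\tau),n(\tau))$ with $\dot\lambda(0)=0$ and $\dot n(0)=\zeta$. The same argument applies in the subspace of even functions, so the $n(\tau)$ are even. Differentiating twice and integrating against $\varphi$ we find
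$$\ddot\lambda(0)\int\varphi\,\Phi(n_*)+\int n_*\varphi^3=0 .$$
So $\ddot\lambda(0)<0$. For small $\tau\ne0$ we then have $\dot\lambda(\tau)\ne0$. Since $(\dot\lambda,\dot n)$ spans the kernel of the full derivative, $n(\tau)$ is non-degenerate.

Let $J$ be a compact interval to the left of $\log\lambda_*$ and sufficiently close to it. Define $N^0(\beta)$ and $N^1(\beta)$ as the points of the curve with $\lambda(\tau)=e^\beta$ and with $\tau<0$ and $\tau>0$, respectively. Put $N^{-1}(\beta)=n_{-e^\beta}$. Then a) holds, and c) follows from $\zeta(0)>0$. All these solutions are joined to $(0,0)$ by paths of even solutions. As $V'=-\phi$, Step 1 and the compactness of $J$ give b).
\end{proof}

\section{Periodic solutions without symmetry}\label{sec4}

Let $I_p=\ZZ$ if the integer $p$ is odd, and $I_p=2\ZZ$ if it is even. In the following statement, even indices correspond to crests and odd indices to troughs.

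\begin{theorem}\label{main}
For every $\alpha\in(0,2)$ there is $p_0$ such that for each integer $p\ge p_0$ there is a number $H_p>0$ with the following property. For every $\omega\in\{0,1\}^{I_p}$, equation (\ref{power}) has a smooth solution $u$ with $|u|<1$ such that

a) the critical points of $u$ are non-degenerate and form a sequence $(\bar x_j)_{j\in\ZZ}$ with $3<\bar x_{j+1}-\bar x_j<4$ and $(-1)^ju(\bar x_j)>0$;

b) for $j\in I_p$, $|u(\bar x_j)|>H_p$ if $\omega_j=1$ and $|u(\bar x_j)|<H_p$ if $\omega_j=0$.

\noindent If $\omega$ is invariant under the shift by $2q$, then $u$ can be chosen to have a period $T$ with $\bar x_{j+2q}=\bar x_j+T$.
\end{theorem}

\begin{corollary}\label{cor}
For $p\ge p_0$, equation (\ref{power}) has a periodic solution with crests of different heights which is not symmetric about any point. For odd $p$ there is such a solution with exactly two local maxima in its minimal period.
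\end{corollary}

\begin{proof}
If $u(x)=u(2\lambda-x)$ for all $x$, then $\lambda$ is a critical point $\bar x_i$, and $\omega_{2i-j}=\omega_j$ for all $j\in I_p$. For odd $p$ let $\omega$ repeat the word $1100$. Then $\omega_{i+1}\ne\omega_{i-1}$ for every $i$. For even $p$ let $(\omega_{2l})$ repeat the word $110100$. The gaps between successive ones are then $1,2,3,1,2,3,\dots$, and no shift of this sequence equals its reversal.
\end{proof}

The plan of the proof is as follows. By Lemma \ref{kernel} it suffices to find bounded functions with
\begin{equation}\label{system}
\psi''+\psi+c\rho=0,\qquad u=\psi+G*\rho,\qquad\rho=u^p .
\end{equation}
We build $\psi$ from half-waves, permitting corners at its zeros, and place one of the profiles of Proposition \ref{profiles} on each half-wave. The initial slope of every half-wave is prescribed through a first integral of (\ref{system}). A fixed point argument achieves $\rho=u^p$, and the first integral then shows that there are no corners.

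\subsection{The construction and some lemmas}

Define $a$, $A$ and $R$ by
\begin{equation}\label{scales}
a=p^{-1/2},\qquad A^{p-1}=\frac a{G(a)},\qquad R=A\Big(1+\frac{\beta_0}p\Big).
\end{equation}
For large $p$ we have $A<1$, $A\to1$ and $aA^p=A/(pG(a))\le C/p$. The {\em data\/} of the construction are two sequences $(n_j)_{j\in\ZZ}$ in $X$ and $(R_j)_{j\in\ZZ}$ in $\RR$ with
$$\|n_j\|\le1+\max_{i,\beta}\|N^i(\beta)\|,\qquad|R_j-R|\le p^{-3/2}.$$
From now on $p$ is large. Constants $C$ and the symbols $O$, $o$ (as $p\to\infty$) are uniform in $j$ and in the data.

The function
$$\psi_j(t)=R_j\cos t-cA^p\int_{-\pi/2}^t\sin(t-s)\,n_j(s/a)\,ds$$
satisfies $\psi_j''+\psi_j=-cA^pn_j(t/a)$, $\psi_j(-\pi/2)=0$ and $\psi_j'(-\pi/2)=R_j$. Moreover
\begin{equation}\label{psi}
\psi_j(t)=A\cos t+O(1/p),\qquad\psi_j'(t)=-A\sin t+O(1/p).
\end{equation}
So $\psi_j$ has a unique zero $t_j=\pi/2+O(1/p)$ in $[1,2]$, and this zero is simple. Put $x_0=0$, $x_{j+1}=x_j+t_j+\pi/2$ and $z_j=x_j-\pi/2$. On the {\em cell\/} $[z_j,z_{j+1})$ define
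$$\psi(x)=(-1)^j\psi_j(x-x_j),\qquad\rho(x)=(-1)^jA^pn_j\big((x-x_j)/a\big).$$
Then $\psi$ is bounded and Lipschitz on $\RR$, and $\psi''+\psi+c\rho=0$ inside each cell. Finally we set
$$h=G*\rho,\qquad u=\psi+h,\qquad V_j(y)=p\Big(\frac{(-1)^ju(x_j+ay)}A-1\Big),$$
$$e_j=\sum_{i\ne j}(-1)^{i-j}\gamma_{j-i}\int n_i ,$$
$$\Pi(x)=\frac{u(x)^{p+1}}{p+1}+\int_0^\infty\!\!\int_0^\infty G'(s+t)\rho(x-s)\rho(x+t)\,ds\,dt .$$
The double integral converges because $\int_0^\infty r|G'(r)|\,dr=\int_0^\infty G<\infty$.

\begin{lemma}\label{estimates}
We have $\|h\|_\infty\le C/p$, $\Pi(z_j)=O(p^{-2})$, and
\begin{equation}\label{gauss}
|u(x_j+t)|\le A(1+C/p)\,e^{-t^2/2}\qquad\mbox{for }|t|\le1.7 .
\end{equation}
Furthermore, locally uniformly in $y$,
\begin{equation}\label{V}
V_j(y)=\beta_0+e_j+k*n_j(y)-y^2/2+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{scales}),
\begin{equation}\label{hsum}
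\frac pA(-1)^jh(x_j+ay)=\sum_i(-1)^{i-j}\int_{-\pi/(2a)}^{t_i/a}\frac{G(x_j-x_i+a(y-y'))}{G(a)}\,n_i(y')\,dy' .
\end{equation}
Each term is bounded, by (\ref{kabound}). If $|ay|\le2$ and $|i-j|\ge3$, the argument of $G$ in the numerator has modulus at least $|i-j|$, and the term is at most $CG(|i-j|)$. These bounds are summable, so $\|h\|_\infty\le C/p$. With (\ref{psi}) we obtain $(-1)^ju(x_j+t)=A\cos t+O(1/p)$ for $|t|\le2$. This implies (\ref{gauss}), since $|\cos t|\le e^{-t^2/2}$ for $|t|\le1.7$.

Now let $y$ stay bounded, and recall that $|n_i(y')|\le Ce^{-|y'|}$. By (\ref{ka}) and (\ref{kabound}), the term $i=j$ in (\ref{hsum}) is $k*n_j(y)+o(1)$. For fixed $j-i\ne0$, the argument of $G$ has modulus at least $1$, and it tends to $\pi(j-i)$ for each $y'$. The integral is thus $\gamma_{j-i}\int n_i+o(1)$. So (\ref{hsum}) equals $k*n_j(y)+e_j+o(1)$. On the other hand $p(R_j\cos(ay)/A-1)=\beta_0-y^2/2+o(1)$, and the integral term of $\psi_j$ contributes to $V_j$ at most
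$$\frac c{G(a)}\int a|y-y'|\,|n_j(y')|\,dy'=O(a).$$
This proves (\ref{V}).

It remains to estimate $\Pi(z_j)$. We have $u(z_j)=h(z_j)=O(1/p)$. Outside the intervals $[x_i-1,x_i+1]$ we have $|\rho|\le Ce^{-\sqrt p}$, while the integral of $|\rho|$ over each of them is at most $C/p$. Hence the double integral is bounded by $Ce^{-\sqrt p}+Cp^{-2}\sum_{l\ge1}l|G'(l)|=O(p^{-2})$.
\end{proof}

We shall twice use the following splitting. For every $\varepsilon>0$ there is $C_\varepsilon$, independent of $p$, such that
\begin{equation}\label{split}
G=G_1+G_2,\qquad\|G_1\|_{L^1}\le\varepsilon\,aG(a),\qquad\|G_2'\|_{L^1}\le C_\varepsilon G(a).
\end{equation}
Indeed, by (\ref{kabound}) one can take $G_2=\min\{G,G(\delta a)\}$ with $\delta=\delta(\varepsilon)$ small.

The conserved quantity in the next lemma plays the role of the Hamiltonian of \cite{CSi}.

\begin{lemma}[Absence of corners]\label{corners}
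Suppose that $\rho=u^p$ and that $R_j^2+2c\Pi(z_j)=R^2$ for all $j$. Then $u$ is a solution of (\ref{power}).
\end{lemma}

\begin{proof}
By (\ref{gauss}), $p|u|^{p-1}\le C/(aG(a))$. Let $D(t)=\|u(\cdot+t)-u\|_\infty$. From $u=\psi+G*u^p$ and (\ref{split}) we get $D(t)\le C\varepsilon D(t)+C_\varepsilon'|t|$. Taking $\varepsilon$ small we see that $u$, and hence $\rho$, is Lipschitz.

The double integral in $\Pi$ equals $\int_0^\infty G'(r)\int_x^{x+r}\rho(s-r)\rho(s)\,ds\,dr$. Its derivative is
$$\rho(x)\int_0^\infty G'(r)\big(\rho(x+r)-\rho(x-r)\big)\,dr=-\rho(x)\,(G*\rho')(x),$$
where we integrated by parts, using $rG(r)\to0$ as $r\to0$. Thus $\Pi$ is Lipschitz and $\Pi'=\rho(u'-h')=\rho\psi'$ almost everywhere. It follows that
$${\cal E}=\psi'^2+\psi^2+2c\Pi$$
is constant inside each cell. By assumption ${\cal E}(z_j+)=R^2$ for every $j$, so the constant is the same in all cells.

Since $\psi$ and $\Pi$ are continuous, $|\psi'(z_j-)|=|\psi'(z_j+)|$. By (\ref{psi}) these two derivatives have the same sign. Hence $\psi\in C^1$, the system (\ref{system}) holds on $\RR$, and Lemma \ref{kernel} applies.
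\end{proof}

\begin{lemma}\label{derivatives}
Under the assumptions of Lemma \ref{corners}, $\|h'\|_\infty\le Ca$ and $\|V_j'''\|_\infty\le C$.
\end{lemma}

\begin{proof}
Since $u$ solves (\ref{power}), all derivatives of $u$, $\rho$ and $h$ are bounded. We prove by induction that
$$\|h^{(l)}\|_\infty\le Ca^{2-l},\qquad\|\rho^{(l)}\|_\infty\le Ca^{1-l}/G(a),\qquad l=0,1,2,3 .$$
The case $l=0$ is known. Let $l\ge1$, and write $x=x_j+ay$ in the $j$-th cell. By (\ref{psi}), (\ref{system}) and the induction hypothesis, $|\psi^{(i)}|\le Ca^{2-i}(1+|y|)$ for $1\le i\le l$. By (\ref{gauss}), the $i$-th derivative of $z\mapsto z^p$ at $z=u(x)$ is bounded by $Ca^{-2i}A^pe^{-y^2/2}$. As $A^p\le a/G(a)$, the chain rule gives
$$\|\rho^{(l)}\|_\infty\le\frac C{aG(a)}\left(\|h^{(l)}\|_\infty+a^{2-l}\right).$$
On the other hand $h^{(l)}=G_1*\rho^{(l)}+G_2'*\rho^{(l-1)}$, so that
$$\|h^{(l)}\|_\infty\le C\varepsilon\left(\|h^{(l)}\|_\infty+a^{2-l}\right)+CC_\varepsilon a^{2-l}.$$
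A small $\varepsilon$ closes the induction. Finally, $\psi'''=-\psi'-c\rho'=O(1)$, and so $\|V_j'''\|_\infty=a\|u'''\|_\infty/A\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Extend $\omega$ to $\ZZ$ by $\omega_j=-1$ for $j\notin I_p$, and put $\sigma_j=(-1)^{j(p+1)}$. Then $\sigma_j=1$ exactly for $j\in I_p$, so that $N^{\omega_j}(\beta)$ solves (\ref{gelfand}) with $\lambda=\sigma_je^\beta$. There are three steps:
\begin{enumerate}
\item we define a map of a convex set of data into itself;
\item we show that it has a fixed point, which yields a solution;
\item we locate the critical points of this solution.
\end{enumerate}

\step{1} For a small $\eta\in(0,1)$ let ${\cal C}$ be the set of all sequences $(b_j,\zeta_j,R_j)_{j\in\ZZ}$ in $\RR\times X\times\RR$ with
$$b_j\in J,\qquad\|\zeta_j\|\le\eta,\qquad|R_j-R|\le p^{-3/2}.$$
Given such a sequence, put $N_j=N^{\omega_j}(b_j)$ and $K_j=K_{N_j}$, and carry out the construction with the data $n_j=N_j+\zeta_j$ and $R_j$. Fix a continuous function $0\le\chi\le1$ which equals $1$ on $[-1.6,1.6]$ and vanishes outside $[-1.7,1.7]$. Let
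$$\Psi_j(y)=\chi(ay)\,(-1)^j\Big(\frac{u(x_j+ay)}A\Big)^p=\sigma_j\chi(ay)\Big(1+\frac{V_j(y)}p\Big)^p .$$
By (\ref{gauss}), $|\Psi_j(y)|\le Ce^{-y^2/2}$. Combining this with (\ref{V}) we obtain
\begin{equation}\label{Psi}
\big\|\Psi_j-\sigma_je^{\beta_0+e_j}\Phi(n_j)\big\|=o(1).
\end{equation}
We define the image of the sequence by
\begin{align*}
\tilde b_j&=\beta_0+e_j,\\
\tilde\zeta_j&=(I-K_j)^{-1}\left(e^{b_j-\tilde b_j}\Psi_j-N_j-K_j\zeta_j\right),\\
\tilde R_j&=\left(R^2-2c\Pi(z_j)\right)^{1/2}.
\end{align*}

We have $|e_j|\le\gamma(\max_{i,\beta}\int|N^i(\beta)|+2\eta)$. By Proposition \ref{profiles} d), $\tilde b_j\in J$ if $\eta$ is small. By Lemma \ref{estimates}, $\tilde R_j=R+O(p^{-2})$. Next, (\ref{Psi}) shows that
$$e^{b_j-\tilde b_j}\Psi_j=N_je^{k*\zeta_j}+o(1)\qquad\mbox{in }X .$$
The inverses $(I-K_j)^{-1}$ are uniformly bounded because $J$ is compact. Hence
\begin{equation}\label{quadratic}
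\|\tilde\zeta_j\|\le C_1\|\zeta_j\|^2+o(1),
\end{equation}
with $C_1$ independent of $\eta$ and $p$. We fix $\eta$ so that also $C_1\eta\le1/2$. Then ${\cal C}$ is mapped into itself for all $p$ beyond a threshold which does not depend on $\omega$.

\step{2} Fix such a $p$ and give ${\cal C}$ the product topology. If the data converge coordinatewise, then each $t_j$ and $x_j$ converges, $\psi$ converges locally uniformly, and $\rho(z_j+\cdot)$ converges boundedly almost everywhere. Since $G\in L^1$, the functions $u$ form an equicontinuous family. By dominated convergence, $u$ converges locally uniformly, and $e_j$ and $\Pi(z_j)$ converge. So our map is continuous.

The functions $\Psi_j$ are bounded and equicontinuous, and they have a common compact support. The functions $N_j+K_j\zeta_j$ also range in a compact subset of $X$. The image of ${\cal C}$ is therefore contained in a product of compact convex sets lying in ${\cal C}$, and the Schauder--Tychonoff theorem provides a fixed point.

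If $\omega$ is invariant under the shift by $2q$, the map preserves the closed convex set of $2q$-periodic sequences, and we take the fixed point there. Then $T=x_{j+2q}-x_j$ does not depend on $j$ and is a period of $u$.

At a fixed point we have $n_j=\Psi_j$. Since $\chi=1$ on $[-\pi/2,t_j]$, this means that $\rho=u^p$ in every cell. Also $R_j^2+2c\Pi(z_j)=R^2$. By Lemma \ref{corners}, $u$ solves (\ref{power}). Moreover $|u|^p\le CA^p\le Ca/G(a)<1$.

\step{3} At a fixed point, (\ref{quadratic}) gives $\|\zeta_j\|=o(1)$. By (\ref{V}), $V_j-\log|N_j|\to0$ locally uniformly. The third derivatives of both functions are bounded, by Lemma \ref{derivatives} and Proposition \ref{profiles} b). So the convergence takes place in $C^2$ on bounded intervals.

By (\ref{psi}) and Lemma \ref{derivatives}, $(-1)^ju'(x_j+t)=-A\sin t+O(a)$ throughout the $j$-th cell. Hence there is a constant $M$ such that every critical point in this cell has the form $x_j+ay$ with $|y|\le M$.

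Let $\delta>0$ be small. For large $p$, Proposition \ref{profiles} b) and the convergence in $C^2$ show that $yV_j'(y)<0$ for $\delta\le|y|\le M$, and that $V_j''<0$ on $[-\delta,\delta]$. Thus the cell contains exactly one critical point $\bar x_j$. It is non-degenerate, and $\bar x_j=x_j+o(a)$. This proves a), and also $\bar x_{j+2q}=\bar x_j+T$ in the periodic case. Finally,
$$\left(|u(\bar x_j)|/A\right)^p=|N_j(0)|+o(1).$$
Choose $m_*$ strictly between the two numbers in Proposition \ref{profiles} c). Then b) holds with $H_p=Am_*^{1/p}$. \hfill$\Box$

\subsection{Remarks and open problems}

A solution as in Corollary \ref{cor} and its mirror image about a critical point are two different periodic solutions with the same value and the same derivative at that point. So the uniqueness property behind (\ref{S}) for $\alpha=2$ fails for every $\alpha<2$, even among periodic solutions. Non-periodic sequences $\omega$ give uncountably many bounded solutions which are not periodic and have no limit at $\pm\infty$. Such solutions do not exist for $\alpha=2$.

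The usual qualitative assumptions on $F$ do not restore (\ref{S}). For even $p$, the function $v=1+u$ is a positive solution of (\ref{eq}) with the strictly convex polynomial $F(v)=v-1+(v-1)^p$, which satisfies $F(0)=0$ and $F'(0)<0$. For odd $p$, since $|u|<1$, the nonlinearity can be changed outside $[-1,1]$ so that $-F$ is the derivative of an even double-well potential.

Our argument gives no explicit value of $p_0$. It does not decide whether (\ref{S}) holds for all periodic solutions of particular equations of low degree, such as the Allen--Cahn equation $F(u)=u-u^3$, or (\ref{power}) with $p=2$ and $\alpha\ne1$. By Proposition \ref{onecrest}, the only question in these cases is whether a minimal period can contain a second crest. We also do not know the smallest Morse index of a periodic solution without an axis of symmetry.

\begin{thebibliography}{99}
\bibitem{AT} C.J. Amick, J.F. Toland, Uniqueness and related analytic properties for the Benjamin--Ono equation -- a nonlinear Neumann problem in the plane, Acta Math. 167 (1991) 107--126.

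\bibitem{ADORW} J.H. Andrade, A. DelaTorre, J.M. do \'O, J. Ratzkin, J. Wei, Classification of fractional, singular Yamabe metrics on a twice punctured sphere I, arXiv:2511.05225.

\bibitem{AA} S. Aubry, G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, Physica D 43 (1990) 199--219.

\bibitem{BLW} M. Birkner, J.A. L\'opez-Mimbela, A. Wakolbinger, Comparison results and steady states for the Fujita equation with fractional Laplacian, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005) 83--97.

\bibitem{BP} G. Bruell, L. Pei, Symmetry of periodic traveling waves for nonlocal dispersive equations, SIAM J. Math. Anal. 55 (2023) 486--507.

\bibitem{Ca} X. Cabr\'e, Stable solutions to reaction-diffusion elliptic problems, arXiv:2603.03161.

\bibitem{CCM} X. Cabr\'e, G. Csat\'o, A. Mas, Periodic solutions to integro-differential equations: variational formulation, symmetry, and regularity, preprint (2024).

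\bibitem{CSi} X. Cabr\'e, Y. Sire, Nonlinear equations for fractional Laplacians, I: Regularity, maximum principles, and Hamiltonian estimates, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014) 23--53.

\bibitem{CS} L. Caffarelli, L. Silvestre, An extension problem related to the fractional Laplacian, Comm. Partial Differential Equations 32 (2007) 1245--1260.

\bibitem{CE} A. Constantin, J. Escher, Symmetry of steady periodic surface water waves with vorticity, J. Fluid Mech. 498 (2004) 171--181.

\bibitem{CR} M.G. Crandall, P.H. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, Arch. Rational Mech. Anal. 58 (1975) 207--218.

\bibitem{DPV} S. Dipierro, S. Patrizi, E. Valdinoci, Chaotic orbits for systems of nonlocal equations, Comm. Math. Phys. 349 (2017) 583--626.

\bibitem{FL} R.L. Frank, E. Lenzmann, Uniqueness of non-linear ground states for fractional Laplacians in $\RR$, Acta Math. 210 (2013) 261--318.

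\bibitem{HJ} V.M. Hur, M.A. Johnson, Stability of periodic traveling waves for nonlinear dispersive equations, SIAM J. Math. Anal. 47 (2015) 3528--3554.

\bibitem{JLX} T. Jin, Y. Liao, J. Xiong, Classification and asymptotics for the boundary Yamabe equation with an isolated singularity, arXiv:2611.07636.

\bibitem{Kw} M. Kwa\'snicki, Spectral theory for symmetric one-dimensional L\'evy processes killed upon hitting the origin, Electron. J. Probab. 17 (2012), no. 83.

\bibitem{Ro} X. Ros-Oton, Regularity for the fractional Gelfand problem up to dimension 7, J. Math. Anal. Appl. 419 (2014) 10--19.

\bibitem{Si} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, Comm. Pure Appl. Math. 60 (2007) 67--112.
\end{thebibliography}

\end{document}
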